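\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Mutual Information of Multiple-Scattering MIMO Channels: Error Bounds Uniform in Dimensions, Correlation and SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mutual information (MI) of a product of $K$ correlated Rayleigh hops; $K=2$ is the double-scattering channel. We prove non-asymptotic error bounds for its Gaussian approximation. The constants depend on $K$ only, and the errors are governed by one explicit effective dimension $v$. For every channel and every signal-to-noise ratio (SNR), the deterministic approximation of the mean has error $O(1/(1+v))$. When the limiting variance is of order one, the errors in the variance and in total variation are $O(v^{-2})$ and $O(v^{-1})$. These powers of $v$ are optimal. With $N$ antennas at fixed SNR, this improves the known $O(1/N)$ rate for the variance to $O(1/N^2)$ and gives the outage probability to within $O(1/N)$. For square i.i.d.\ channels the approximations hold up to SNR $o(N^{K+1})$, and this range is optimal. With a regularized variance, the central limit theorem (CLT) holds for arbitrarily large SNR.
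\end{abstract}

\section{Introduction}
The double-scattering model \cite{gesbert} describes a multiple-input multiple-output (MIMO) link whose signal passes through a limited set of scatterers. The channel is a product of two correlated Gaussian matrices. Longer products describe several layers of scatterers or reflecting surfaces. The mean of the MI gives the ergodic rate, and its distribution gives the outage probability.

\textbf{The first-order analysis}: The limiting MI per antenna is known for products of any length, from M\"uller \cite{muller} in the i.i.d.\ case and from Fawaz \emph{et al.} \cite{fawaz} and Hoydis \emph{et al.} \cite{hoydis} with correlation. For the unnormalized mean, an $O(1/N)$ error was proved for one hop by Hachem \emph{et al.} \cite{hachem} and for two hops by Zhang and Song \cite{zs}. Single hops with non-separable correlation are treated in \cite{unified}.

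\textbf{The second-order analysis}: The one-hop CLT was derived by the replica method in \cite{mss} and proved in \cite{hachem}. Two-hop CLTs appear in \cite{zheng,zys}. The closest earlier work is \cite{zs}, which proves the rate $O(1/N)$ for the variance and for the characteristic function at each fixed frequency. Zhuang \emph{et al.} \cite{zhuang} obtained the same rates with relay noise, and Li, Liu and Pan \cite{llp} recently treated one correlated non-Gaussian hop. Quantitative CLTs and $1/N$ expansions for a fixed test function are also available in general random matrix models \cite{chatterjee,bao,collins}.

\textbf{Motivation}: These MI results assume proportional dimensions and bounded correlation matrices, and their constants deteriorate as the SNR grows. The bound on the mean in \cite{zs} vanishes for SNR of order $N^{1/9-\varepsilon}$, and its authors expect a larger range. Some restriction is necessary: Li, McKay and Chen \cite{lmc} found that the large-$N$ cumulant expansions of a square i.i.d.\ hop break down at high SNR. We look for the quantity that controls the error without such assumptions. A related aim is pursued for ridge regression in \cite{cheng}.

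\textbf{Method}: We remove one hop at a time, as in \cite{hoydis,zys}, using a Gaussian interpolation along characteristics (cf.\ \cite{soosten}). The Nash--Poincar\'e inequality loses powers of the SNR, so we do not use it. Fluctuations are bounded by the high-moment integration by parts of He and Knowles \cite{he}. The a priori bounds come from weighting the channel law by a determinant or an inverse determinant. The first weight gives the induced Ginibre ensemble \cite{induced}, and the second is the one-replica integral of \cite{mss}. The key observation is that either weight changes a hop only by rank one.

\subsection{Contributions}
1) We bound the error in the mean for any number of hops and with no assumption on the channel (Theorem~\ref{th1}).

2) We bound the errors in the variance, in total variation and in Wasserstein distance (Theorem~\ref{th2}). Corollary~\ref{cor1} specializes the bounds to the setting of \cite{zs}, and Corollary~\ref{cor2} is a CLT with no upper limit on the SNR.

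3) We show that the powers of $v$ and the SNR range are optimal (Proposition~\ref{sharp}). Remark~\ref{open} says what remains open.

\subsection{Paper Outline and Notations}
Sections~\ref{s2} and~\ref{s3} give the model and the results, and Section~\ref{s4} gives the tools. Sections~\ref{s5} and~\ref{s6} prove the theorems, and Section~\ref{s7} proves optimality.

\textit{Notations:} $X^*$, $\|X\|$ and $\|X\|_F$ are the adjoint, the spectral norm and the Frobenius norm of a matrix. The $\nu$th elementary symmetric function of its eigenvalues is $e_\nu(X)$. For a random variable, $\|X\|_p$ is the $L^p$ norm and $\underline X=X-\E X$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $K$ and on the orders of the moments and derivatives involved. The total variation and Wasserstein distances are $d_{\rm TV}$ and $W_1$.

\section{System Model and Problem Formulation}\label{s2}
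\subsection{Channel Model}
Fix $K\ge1$. Let $R_0,\dots,R_K$ be nonzero positive semidefinite matrices of sizes $n_0,\dots,n_K$, called the \emph{layers}. Let $G_k\in\mathbb C^{n_{k-1}\times n_k}$ be independent with i.i.d.\ $\mathcal{CN}(0,1)$ entries. For $\rho>0$, the channel and its MI are
\[
H=R_0^{1/2}G_1R_1^{1/2}\cdots G_KR_K^{1/2},\qquad C=\log\det(I+\rho HH^*).
\]
The SNR is $\gamma=\rho\,n_1\cdots n_K$. Non-Hermitian factors, such as the phase shifts of a reflecting surface, reduce to this form by singular value decomposition. The model of \cite{zs} is $K=2$, $(n_0,n_1,n_2)=(N,L,M)$ and $\gamma=1/\sigma^2$.

\subsection{Assumptions}
The theorems below need no further assumption on the model. The conditions of \cite{zs} are used only in Corollary~\ref{cor1}. For all $k$ they read
\[
\textbf{A.1}\ \ n_k\asymp N,\qquad \textbf{A.2}\ \ \|R_k\|\lesssim1,\qquad \textbf{A.3}\ \ \Tr R_k\gtrsim N .
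\]

\section{Main Results}\label{s3}
\subsection{Useful Notations}
For $S\succeq0$ let $m_S(a)=\Tr aS(I+aS)^{-1}$, and let $n_*=\min_k\rank R_k$. For $0<x<n_*$ define $a_k(x)$ by $m_{R_k}(a_k(x))=x$, and put
\[
v_k(x)=\Tr a_k(x)R_k\big(I+a_k(x)R_k\big)^{-2},\qquad \bar\rho(x)=x^{-K}\prod_{k=0}^Ka_k(x).
\]
Since $v_k(x)<x$, the derivative
\begin{equation}\label{drho}
(\log\bar\rho)'(x)=\sum_{k=0}^K\frac1{v_k(x)}-\frac Kx
\end{equation}
is positive, and $\bar\rho$ increases from $0$ to $\infty$. The \emph{fundamental equation} $\bar\rho(m)=\rho$ therefore has a unique solution $m$. Write $a_k=a_k(m)$, $v_k=v_k(m)$, $q_k=v_k/m$, and
\[
\bar C=\sum_{k=0}^K\log\det(I+a_kR_k)-Km,\qquad V=-\log\Delta,\qquad \Delta=\sum_{k=0}^K\prod_{j\ne k}q_j-K\prod_{j=0}^Kq_j .
\]
The \emph{effective dimension} is
\[
v=\text{the second smallest of }v_0,\dots,v_K .
\]
Let $V^\sharp$ be $V$ with each $q_k$ replaced by $(v_k+1)/(m+1)$.

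The number $\Delta$ is the probability that at most one of $K+1$ independent events of probabilities $1-q_k$ occurs. With $q_{(0)}\le\dots\le q_{(K)}$, this gives $0\le\partial\Delta/\partial q_k\le K\prod_{j\ge2}q_{(j)}$, and
\begin{equation}\label{Delta}
\prod_{j\ge1}q_{(j)}\le\Delta\le(K+1)\prod_{j\ge1}q_{(j)},\qquad |V-V^\sharp|\lesssim 1/v .
\end{equation}

For $K=2$, in the notation of \cite{zs}, we have $m=M\omega\bar\omega$ and $(a_0,a_1,a_2)=(m/(\sigma^2L\delta),\delta\bar\omega,\omega)$. Then $\bar C$ and $V$ are exactly the approximations of that paper.

\subsection{First-order Result}
\begin{theorem}\label{th1}
For all dimensions, all layers and all $\rho>0$,
\[
|\E C-\bar C|\lesssim\frac1{1+v}.
\]
\end{theorem}
In particular, $\bar C$ is always within a constant of the ergodic MI. The proof is in Section~\ref{s5}.

\subsection{Second-order Result}
\begin{theorem}\label{th2}
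There is $v_*$, depending only on $K$, such that for all dimensions, all layers and all $\rho>0$:
\begin{align*}
&\text{(a)}\quad |\Var C-V|\lesssim(1+\sqrt V)/v^2\quad\text{if }v\ge v_*;\\
&\text{(b)}\quad d_{\rm TV}\big(C,\cN(\bar C,V)\big)\lesssim(1+V^{-3/2})/v;\\
&\text{(c)}\quad W_1\big(C,\cN(\bar C,V^\sharp)\big)\lesssim1 .
\end{align*}
\end{theorem}
The proof is in Section~\ref{s6}. Part (b) bounds the error in the outage probability uniformly in the rate. It also bounds the error in the characteristic function uniformly in the frequency.

\begin{corollary}\label{cor1}
Assume \textbf{A.1}--\textbf{A.3} and $\gamma\ge\gamma_0>0$, and let constants depend on these bounds. Then $m\asymp N$, $v\gtrsim N/\sqrt\gamma$ and $1\lesssim V\lesssim\log(2+\gamma)$. At fixed SNR, the errors in the mean, the variance and total variation are $O(1/N)$, $O(1/N^2)$ and $O(1/N)$. All three vanish if $\gamma=o(N^2/\sqrt{\log N})$, and the first and third vanish if $\gamma=o(N^2)$.
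\end{corollary}
\begin{proof}
We have $\prod a_k\asymp\gamma(m/N)^K$. If $m/N$ is small, then $m\ge a_k\Tr R_k/(1+a_k\|R_k\|)$ forces $a_k\lesssim m/N$, whence $m/N\gtrsim\gamma_0$. So $m\asymp N$ and $a_k\ge m/\Tr R_k\gtrsim1$. Hence all but one of the $a_k$ are $O(\sqrt\gamma)$. Now use $q_k\ge(1+a_k\|R_k\|)^{-1}$, $1-q_k\ge m/n_k$ and \eqref{Delta}.
\end{proof}

\begin{corollary}\label{cor2}
Along any sequence of channels with $K$ fixed, $m\to\infty$ and $\liminf V>0$, the variable $(C-\bar C)/\sqrt{V^\sharp}$ converges in law to $\cN(0,1)$. Under \textbf{A.1}--\textbf{A.3} this covers every sequence $\gamma\ge\gamma_0$.
\end{corollary}
\begin{proof}
On a subsequence with $v\to\infty$, use (b) and \eqref{Delta}. On a subsequence with $v$ bounded, $V^\sharp\to\infty$ by \eqref{Delta}, and (c) applies.
\end{proof}

\subsection{i.i.d.\ Case}
\begin{proposition}\label{sharp}
Let every $R_k$ be an identity matrix.

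(a) If all $n_k=N$ and $\gamma\ge1$, then $v\asymp N\gamma^{-1/(K+1)}$, so $v\to\infty$ exactly when $\gamma=o(N^{K+1})$. If $\gamma\ge(15N)^{K+1}$, then $\E C-\bar C\ge K/5$.

(b) Let $n_0=N$ and $n_k=2N$ for $k\ge1$. In the limit $\gamma\to\infty$ we have $v=N/2$, $V=K\log2$, and
\[
\E C-\bar C=\frac K{24N}+O(N^{-2}),\qquad \Var C-V=-\frac K{16N^2}+O(N^{-3}).
\]
For large $N$, the Kolmogorov distance from $C$ to $\cN(\bar C,V)$ is $\gtrsim1/N$ in this limit.
\end{proposition}
For the square double-scattering channel, the mean approximation is thus accurate up to SNR $o(N^3)$ and fails at a constant multiple of $N^3$.

\begin{remark}[Limitations]\label{open}
We do not claim that the dependence on $V$ in Theorem~\ref{th2} is optimal. In particular, we do not determine exactly when the CLT holds if $V\to0$, as happens for vanishing SNR or very unbalanced dimensions. The fading is Gaussian throughout.
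\end{remark}

\section{Methodology and Preliminary Results}\label{s4}
\subsection{Normalization and Spectral Bounds}
By unitary invariance, each $R_k$ may be taken diagonal and positive definite. From now on we replace $R_k$ by $a_kR_k$ and $G_k$ by $G_k/\sqrt m$. Then $\rho=1$, $a_k=1$ and $\bar\rho(x)=(m/x)^K\prod a_k(x)$.

Let $H_k$ be the channel formed by layers $0,\dots,k$, and $S_k=H_k^*H_k$. It has the same $m$, and for $k\ge1$ its effective dimension is at least $v$. Denote its quantities by $C_k,\bar C_k,V_k$, so that $C_0=\bar C_0$ and $V_0=0$. Put $\mu_k=m_{S_k}(1)-m$, and define $\bar v_k$ by $m/\bar v_k=1+\sum_{j\le k}(m/v_j-1)$. Direct computation gives
\begin{equation}\label{Vk}
\frac{\min_{j\le k}v_j}{k+1}\le\bar v_k\le\min_{j\le k}v_j,\qquad V_k-V_{k-1}=-\log\Big(1-\Big(1-\frac{\bar v_{k-1}}m\Big)\Big(1-\frac{v_k}m\Big)\Big).
\end{equation}

The law of $C$ does not depend on the order of the layers (cf.\ \cite{ipsen}). Indeed, the first $k+1$ layers act only through the nonzero spectrum of $S_k$, whose law is unchanged when they are reversed. Such reversals generate all permutations. Moving a layer to the end also shows that $C$ increases stochastically when eigenvalues are appended to that layer.

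The next two lemmas are proved in Appendices~\ref{appA} and~\ref{appB}.

\begin{lemma}\label{count}
Let $S=S_K$ and $\bar v=\bar v_K$ with $K\ge0$. Let $p\ge1$ be an integer and $b_p=K+p+1$.

(a) There is $\Lambda=\Lambda(S)\ge2$ with $\|\Lambda\|_p\lesssim1$ such that
\[
m_S(\Lambda)\ge m+\bar v/4-b_p,\qquad m_S(1/\Lambda)\le m-\bar v/4+b_p .
\]

(b) $\|m_S(y)-m\|_p\lesssim1+\bar v$ for $1\le y\le2$.
\end{lemma}

\begin{lemma}\label{tilt}
Let $D$ and $A'$ be positive diagonal matrices, let $\tau\ge0$, and let $Z$ have i.i.d.\ $\mathcal{CN}(0,s)$ entries. Put $Q=(D+\tau I+ZA'^{-1}Z^*)^{-1}$. Suppose that $r_0,y_0>0$ and $\lambda\ge3$ satisfy
\[
r_0y_0\ge1+m_{D^{-1}}(y_0),\qquad \tau r_0+m_{A'^{-1}}(sr_0)\ge1+m_{D^{-1}}(y_0)+\lambda .
\]
Then $\E(\Tr Q)^k\le2r_0^k$ and $\E\|Q\|^k\le2r_0^k/k!$ for integers $1\le k\le(\lambda-1)/2$.
\end{lemma}

\subsection{Interpolation of the Last Hop}
Let $t\in[0,1]$, $\tau=1-t$, $S=S_{K-1}$ and $\mu=\mu_{K-1}$. Let $D_-$ be the diagonal matrix of the inverses of the nonzero eigenvalues of $S$, and let $D_+=R_K^{-1}$. Put
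\[
D=\diag(D_-,D_+),\qquad A=D+\tau I,\qquad P=(D+I)^{-1}.
\]
Subscripts $\pm$ denote diagonal blocks, and $\Pi_\pm$ are the block projections. Let $Z$ be independent of $S$ with i.i.d.\ $\mathcal{CN}(0,t/m)$ entries. Define
\[
\cQ=\begin{pmatrix}A_-&Z\\-Z^*&A_+\end{pmatrix}^{-1}=\begin{pmatrix}Q_-&-\Omega\\ \Omega^*&Q_+\end{pmatrix},\qquad g_\pm=\frac{\Tr Q_\pm}m,\qquad u_\pm=g_\pm-1,\qquad T=\frac{\|\Omega\|_F^2}m .
\]
Here $Q_-=(A_-+ZA_+^{-1}Z^*)^{-1}$, and $Q_+$ is given by the symmetric formula. The relevant deterministic scales are
\[
v_-=\bar v_{K-1},\quad v_+=v_K,\quad \vartheta_\pm=1-\frac{v_\pm}m,\quad w=v_-+v_++\tau m,\quad q=\frac wm\le3 .
\]
By \eqref{Vk}, $w\ge v_-+v_+\ge v/K$ and
\begin{equation}\label{int}
\int_0^1\frac{dt}{qw}\le\frac1{v_-+v_+}\le\frac Kv .
\end{equation}

The variable
\[
L_t=-\log\det(D\cQ)+tm-\bar C_{K-1}-\log\det(I+R_K)
\]
equals $C_{K-1}-\bar C_{K-1}$ at $t=0$. At $t=1$ we may identify it with $C_K-\bar C_K$. The complex derivatives are $\partial L/\partial\bar Z_{ij}=\Omega_{ij}$ and $\partial\Omega_{ij}/\partial Z_{ij}=(Q_-)_{ii}(Q_+)_{jj}$. The heat equation then gives, also conditionally on $S$,
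\begin{equation}\label{heat}
\frac d{dt}\E\phi(L_t)=\E\big[\phi'(L_t)\,mu_-u_++\phi''(L_t)\,T\big].
\end{equation}
All functions used below are polynomially bounded in the Gaussian entries, because $\|D^{1/2}\cQ D^{1/2}\|\le1$. This justifies the differentiations and the integrations by parts.

We write $X\prec b$, or $X=O_\prec(b)$, if for every $p$ there is a constant $w_p$ such that $\|X\|_p\lesssim b$ whenever $w\ge w_p$. By H\"older's inequality, such bounds can be added and multiplied. The letter $\kappa$ denotes a random variable with $\kappa\prec1$, which may change from line to line. Put $\Theta=D+qI$.

\begin{lemma}\label{apriori}
The quantities $g_\pm$, $1/g_\pm$, $(\Tr P_\pm)/m$, $m/\Tr P_\pm$, $(\Tr\Theta P^2)/w$ and $w/\Tr AP^2$ are all $\prec1$. Moreover,
\begin{equation}\label{norms}
\|\Theta^{1/2}\cQ\Theta^{1/2}\|\prec1,\qquad \|\Theta^{1/2}\cQ\|_F^2+\|\cQ\Theta^{1/2}\|_F^2\prec m .
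\end{equation}
\end{lemma}
The proof is in Appendix~\ref{appC}.

\subsection{Integration by Parts}
For a real diagonal matrix $W$ and a real function $\Phi$ of $Z$, put
\[
\cD_W\Phi=\frac t{2m}\frac d{d\epsilon}\Phi\big(Z+\epsilon(W_-\Omega+\Omega W_+)\big)\Big|_{\epsilon=0}.
\]
Let $\Gamma=\diag(g_+I,g_-I)$, $B=(A+t\Gamma)^{-1}$ and $\mathcal E=I-B^{-1}\cQ$. We have $I-Q_-A_-=\Omega Z^*$ and $I-Q_+A_+=\Omega^*Z$. Combining these with $\E[\bar Z_{ij}\Phi]=\frac tm\E[\partial\Phi/\partial Z_{ij}]$ gives, for $W$ independent of $Z$,
\begin{equation}\label{ibp}
\E[\Phi\Tr W\mathcal E]=\E[\cD_W\Phi].
\end{equation}

We also differentiate in $A$. Let $Y_1,\dots,Y_6$ be the matrices $q\Pi_\pm$, $D\Pi_\pm$ and $DP\Pi_\pm$. Let $\cY$ be the set of their combinations with bounded deterministic coefficients. Replace $A$ by $A+\sum s_iY_i$, so that $\cQ$, $g_\pm$ and $B$ depend on $s$ while $P$, $q$ and $\Theta$ do not. Write $\partial^\alpha$ for derivatives in $s$ at $s=0$, and $\partial_Y$ for the derivative in the direction $Y\in\cY$. For $X\in\cY$ or $X=A\Pi_\pm$, set
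\[
\xi_X=\Tr X(\cQ-B)=-\Tr XB\mathcal E .
\]

A \emph{word} is a trace $\Tr(M_1\cQ M_2\cQ\cdots M_\ell\cQ)$ with diagonal matrices $|M_i|\le\kappa\Theta$.

\begin{lemma}\label{loop}
(a) A word with some $|M_i|\le\kappa qI$ is $\prec w$. In particular, $\partial^\alpha g_\pm\prec1$.

(b) If $|W|\le\kappa\Theta$, then $\cD_WL\prec1$. Also $\cD_W\Phi\prec1$ for every word $\Phi$ whose $M_i$ are independent of $Z$.

(c) $\partial^\alpha\xi_X\prec1$, and $|\E\,\partial^\alpha\xi_X|\lesssim1/w$ for large $w$. There is $\varepsilon_X\prec1/w$ such that for all $\Phi$,
\begin{equation}\label{stein}
\E[\xi_X\Phi]=-\E[\cD_{XB}\Phi+\varepsilon_X\Phi].
\end{equation}
\end{lemma}
\begin{proof}
(a) Say $|M_1|\le\kappa qI$. For $\ell\ge2$ the word is at most
\[
\kappa q\,\|\cQ\Theta^{1/2}\|_F\,\|\Theta^{1/2}\cQ\Theta^{1/2}\|^{\ell-2}\,\|\Theta^{1/2}\cQ\|_F\prec qm=w .
\]
For $\ell=1$, use $g_\pm\prec1$. Finally, $wg_\pm=\Tr q\Pi_\pm\cQ$ and $\partial_Y\cQ=-\cQ Y\cQ$, so $w\,\partial^\alpha g_\pm$ is a sum of such words.

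(b) The matrix $\cD_W\cQ$ is $t/(2m)$ times a signed sum of terms $\cQ W\Pi_\pm\cQ\Pi_\mp\cQ$ and $\cQ\Pi_\mp\cQ\Pi_\pm W\cQ$. Write $\Pi_\mp/m=q\Pi_\mp/w$. Then $\cD_W\Phi$ is $1/w$ times a bounded combination of words covered by (a). The same holds for
\begin{equation}\label{DL}
\cD_WL=\frac tm\big(\Tr W_-\Omega\Omega^*+\Tr W_+\Omega^*\Omega\big).
\end{equation}

(c) Apply \eqref{ibp} to each diagonal entry of the random weight $XB$, which depends on $Z$ only through $g_\pm$. This gives \eqref{stein} with
\[
\varepsilon_X=-t\sum_\pm\cD_{XB^2\Pi_\pm}\,g_\mp .
\]
Now differentiate in $s$, keeping $\Phi$ fixed. For $\zeta=\partial^\alpha\xi_X$ we get $\E[\zeta\Phi]=-\E[\cD'\Phi+\varepsilon'\Phi]$. Here $\varepsilon'=\partial^\alpha\varepsilon_X$, and $\cD'$ is defined like $\cD_W$ with the direction $\partial^\alpha(X_-B_-\Omega+\Omega X_+B_+)$.

We have $B\le\kappa P$ and $\Theta P\le3I$, so (a) gives $|\partial^\beta B|\le\kappa P$. Derivatives of $\Omega$ only lengthen words. The argument of (b) therefore gives
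\[
\varepsilon'\prec1/w,\qquad \cD'\partial^\alpha\Tr X\cQ\prec1,\qquad \cD'\partial^\beta g_\pm\prec1/w .
\]
The term $\partial^\alpha\Tr XB$ is a function of finitely many $\partial^\beta g_\pm$. Its partial derivatives in them are at most $\kappa\Tr\Theta P^2\prec w$. Hence $\cD'\zeta\prec1$. Taking $\Phi=\zeta^{2p-1}$ gives
\[
\|\zeta\|_{2p}^2\le(2p-1)\|\cD'\zeta\|_p+\|\varepsilon'\|_{2p}\|\zeta\|_{2p},
\]
so $\zeta\prec1$. Taking $\Phi=1$ bounds the mean.
\end{proof}

\section{First-order Approximation: Proof of Theorem~\ref{th1}}\label{s5}
\subsection{The Evaluation of $g_\pm$}
Let $f_\pm=\frac1m\Tr B_\pm$. By the definition of $\xi_X$,
\begin{equation}\label{two}
w(g_\pm-f_\pm)=\xi_{q\Pi_\pm},\qquad \Tr(I-A_\pm Q_\pm)=tm\,g_\mp f_\pm-\xi_{A\Pi_\pm}.
\end{equation}
The two traces in the second identity are equal, since both are $\Tr\Omega Z^*$. This exact relation compensates for the instability of the equations at high SNR. The second identity computes $t(g_+f_--g_-f_+)$, and the first computes $\tau(g_+f_--g_-f_+)$. Adding them, we obtain for all small $s$
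\begin{equation}\label{sys}
\Psi_1:=g_--f_-=\frac{\xi_{q\Pi_-}}w,\qquad \Psi_2:=\frac{g_+f_--g_-f_+}q=\frac{\xi_*}w,
\end{equation}
where $\xi_*=\xi_{A\Pi_-}-\xi_{A\Pi_+}+\frac\tau q(g_-\xi_{q\Pi_+}-g_+\xi_{q\Pi_-})\prec1$.

\begin{lemma}\label{stab}
We have $|u_\pm|\le\kappa(1+|\mu|)/w$. At $t=1$ we also have $|\mu_K|\le\kappa(1+|\mu|)$.
\end{lemma}
\begin{proof}
Put $\beta=\frac1m\Tr B_-P_-$ and $\sigma_\pm=\frac1m\Tr A_\pm B_\pm P_\pm$. The resolvent identity gives
\[
f_-=1+\mu/m-t\beta u_+,\qquad g_+f_-=1+\mu/m+\sigma_-u_+,\qquad g_-f_+=1+\sigma_+u_- .
\]
So \eqref{sys} becomes
\begin{equation}\label{J}
J\begin{pmatrix}u_-\\u_+\end{pmatrix}=\frac1w\begin{pmatrix}\xi_{q\Pi_-}+q\mu\\ \xi_*-\mu\end{pmatrix},\qquad J=\begin{pmatrix}1&t\beta\\-\sigma_+/q&\sigma_-/q\end{pmatrix}.
\end{equation}
Since $P/\kappa\le B\le\kappa P$, Lemma~\ref{apriori} shows that the entries of $J$, as well as $1/f_-$ and $q/(\sigma_-+\sigma_+)$, are $\prec1$. From $\sigma_-+t\beta=f_-$ we get
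\[
q\det J=\sigma_-+t\beta\sigma_+\ge\frac{\sigma_-+f_-\sigma_+}{1+\sigma_+}.
\]
Thus $\|J^{-1}\|\prec1$, which proves the first claim. At $t=1$, \eqref{two} gives
\begin{equation}\label{muK}
\mu_K=\Tr(I-A_+Q_+)-m=m\sigma_+u_--\xi_{A\Pi_+},
\end{equation}
which proves the second.
\end{proof}

\subsection{Large Effective Dimension}
When a bound involves earlier hops, we read the definition of $\prec$ with the condition $v\ge w_p$. Previous bounds remain valid, because $w\ge v/K$ for every hop. Since $\mu_0=0$, Lemma~\ref{stab} and induction give, for every hop,
\begin{equation}\label{u}
\mu_k\prec1,\qquad u_\pm\prec1/w,\qquad mu_-u_+\prec1/(qw).
\end{equation}
Take $\phi(x)=x$ in \eqref{heat}, use \eqref{int}, and sum over the hops. This gives $|\E C-\bar C|\lesssim1/v$ for $v\ge v_*$.

Only finitely many moments are used in the paper. We fix $v_*\ge1$ so large that all the moment bounds needed hold for $w\ge v_*/K$.

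\subsection{Bounded Effective Dimension}\label{small}
It remains to prove $|\E C-\bar C|\lesssim1$ for $v<v_*$. If $m\le1/2$, then $\|R_k\|\le1$ and $\Tr R_k\le2m$. Hence $\E C\le\E\Tr HH^*\le2^{K+1}m$ and $|\bar C|\lesssim1$. Assume now that $m>1/2$.

\textit{Upper bound.} Append $j=4\lceil v_*\rceil$ unit eigenvalues to each layer, and give the hops variance $1/m^\natural$, where $m^\natural=m+j/2$. The new channel is again normalized, and $v_k^\natural=v_k+j/4\ge v_*$. Also $|\bar C^\natural-\bar C|\lesssim1$, and $|V^\natural-V^\sharp|\lesssim1$ by \eqref{Delta}. With $\lambda=(m^\natural/m)^K$, the MI $C$ is stochastically dominated by $\log\det(I+\lambda S^\natural_K)$. By concavity of the logarithm, there is a coupling with
\begin{equation}\label{reg}
C\le C^\natural+U,\qquad U=(\lambda-1)\,m_{S_K^\natural}(1)\ge0 .
\end{equation}
Lemma~\ref{count}(b) gives $\E U\lesssim(\lambda-1)m^\natural\lesssim1$. Thus $\E C\le\bar C+O(1)$.

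\textit{Lower bound.} Order the layers so that $v_0\le\dots\le v_K$, and let $l$ be the last index with $v_l<v_*$. For a hop $k>l$ we have $w\ge v_*$, and $\|\mu\|_4\lesssim1+v_0\lesssim1$ by Lemma~\ref{count}(b). By Lemma~\ref{stab} and \eqref{heat}, each such hop changes $\E C-\bar C$ by $O(1)$. So we may assume that all $v_k<v_*$.

Let $\nu\in[1,n_*]$ be an integer nearest to $m$. By the Cauchy--Binet formula, $e_\nu(S_k)/(e_\nu(S_{k-1})e_\nu(R_k))$ is a weighted average of the squared moduli of $\nu\times\nu$ Gaussian minors. For each such minor, with $\psi$ the digamma function,
\[
\E\log|\det|^2=\sum_{i=1}^\nu\psi(i)-\nu\log m\ge\nu\log(\nu/m)-\nu\ge-m .
\]
Here we used $\psi(i)\ge\int_{i-1}^i\log x\,dx$. Jensen's inequality gives
\[
\E C\ge\E\log e_\nu(S_K)\ge\sum_k\log e_\nu(R_k)-Km .
\]
It suffices to show that $\log e_\nu(R_k)\ge\log\det(I+R_k)-O(1)$.

The weights $a^ie_i(R_k)/\det(I+aR_k)$ form the law of a sum of independent Bernoulli variables. At $a=a_k(x)$ its mean is $x$ and its variance is $v_k(x)$. Darroch's theorem \cite{darroch} states that if the mean of such a sum is an integer, then that integer is a mode. Put
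\[
\ell(x)=\log\det(I+a_k(x)R_k)-x\log a_k(x).
\]
Since $|v_k'(x)|\le1$, we have $v_k(\nu)\le v_*+1$. Darroch's theorem and Chebyshev's inequality give $\log e_\nu(R_k)\ge\ell(\nu)-O(1)$. If $\nu=\rank R_k$, then $\log e_\nu(R_k)$ equals the limiting value $\ell(\nu)$.

Finally, $\ell'(m)=0$ and $\ell''(x)=-1/v_k(x)$. An integer-valued variable with mean $x$ has variance at least $|x-\nu|/2$ when $|x-\nu|\le1/2$. Taylor's formula therefore gives $\ell(\nu)\ge\ell(m)-1=\log\det(I+R_k)-1$. This completes the proof of Theorem~\ref{th1}. \hfill$\square$

\section{Second-order Analysis: Proof of Theorem~\ref{th2}}\label{s6}
\subsection{Necessary Quantities and Their Approximations}
Assume that $v$ is large. Write $X\simeq c$ if $c$ is deterministic and
\[
|c|\lesssim1,\qquad X-c\prec\frac1w,\qquad |\E X-c|\lesssim\frac1{wv}.
\]
This relation is preserved by sums and products. Let $M_j(S)=\Tr S(I+S)^{-j-1}$, and put
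\[
\bar T=\frac{t\vartheta_-\vartheta_+}{1-t^2\vartheta_-\vartheta_+}.
\]
Note that $q/3\le1-t^2\vartheta_-\vartheta_+\le2q$. By \eqref{Vk}, $2\int_0^1\bar T\,dt=V_K-V_{K-1}$.

\begin{proposition}\label{second}
(a) There are deterministic $\bar M_j$, with $\bar M_0=m$ and $\bar M_1=\bar v_K$, such that $M_j(S_K)-\bar M_j\prec1$ and $|\E M_j(S_K)-\bar M_j|\lesssim1/v$.

(b) We have $u_\pm\simeq0$ and $qT\simeq q\bar T$. Every $\partial^\alpha g_\pm$ is $\simeq$ a constant.

(c) Each of $wu_-$, $wu_+$ and, at $t=1$, $\mu_K$ has the form $\xi_X+b\mu+O_\prec(1/w)$. Here $b$ is a bounded constant and $X$ is a bounded deterministic combination of $q\Pi_\pm$ and $A\Pi_\pm$.
\end{proposition}
\begin{proof}
Part (a) is trivial for $K=0$. Assume it for $K-1$. Since $0\le M_j\le M_1$ for $j\ge1$, each of
\begin{equation}\label{stats}
\frac1m\Tr P_\pm^j,\qquad \frac1w\Tr P_\pm^j(I-P_\pm)\qquad(j\ge1)
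\end{equation}
is $\simeq$ a constant. In particular, $\frac1m\Tr P_\pm^2\simeq\vartheta_\pm$.

\textit{Step 1: The values at $s=0$.} By \eqref{u} and \eqref{stats}, the matrix in \eqref{J} equals $\bar J+O_\prec(1/w)$, where
\[
\bar J=\begin{pmatrix}1&t\vartheta_-\\-(1-t\vartheta_+)/q&(1-t\vartheta_-)/q\end{pmatrix},\qquad \det\bar J=\frac{1-t^2\vartheta_-\vartheta_+}q\ge\frac13 .
\]
The entries of $\bar J$ are bounded. In \eqref{J}, replace $J$ by $\bar J$, and replace $g_\pm$ by $1$ inside $\xi_*$. This proves (c) for $wu_\pm$, and \eqref{muK} then proves it for $\mu_K$. With Lemma~\ref{loop}(c) we get $u_\pm\simeq0$.

\textit{Step 2: Derivatives.} Regard $\Psi_1$ and $\Psi_2$ as functions of independent variables $(g_-,g_+,s)$. Consider a partial derivative of positive order at $(1,1,0)$. We claim that it is a bounded combination of $1$ and the quantities \eqref{stats}. Indeed, $Y_iP$ and $AP$ are blockwise polynomials in $P$, made of terms divisible by $qP$ or by $I-P$. Every term in a derivative of $g(A+tg)^{-1}$ contains one of these factors and a further factor $P$. This absorbs the $1/q$ in $\Psi_2$.

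For the same reason and by Lemma~\ref{apriori}, all these derivatives are $\prec1$ uniformly on the segment from $(1,1,0)$ to $(g_-,g_+,0)$. Expanding to first order in $u_\pm$ shows that they are $\simeq$ constants at $(g_-,g_+,0)$. In particular, the Jacobian $J'$ with respect to $g=(g_-,g_+)$ satisfies $J'\simeq\bar J$.

Apply $\partial^\alpha$ to \eqref{sys} and use induction on $|\alpha|$. This gives
\[
J'\partial^\alpha g=\mathcal P_\alpha+\partial^\alpha(\xi_{q\Pi_-},\xi_*)/w,
\]
where $\mathcal P_\alpha\simeq c_\alpha$ involves only lower derivatives of $g$. Since $\partial^\alpha g\prec1$, we first obtain $\partial^\alpha g=\bar J^{-1}c_\alpha+O_\prec(1/w)$. It follows that $(J'-\bar J)\partial^\alpha g\simeq0$ and $\partial^\alpha\xi_*/w\simeq0$. Hence $\partial^\alpha g\simeq\bar J^{-1}c_\alpha$.

For $Y=q\Pi_-$ we have $\partial_Yg_+=qT$. The constants $(c_-,c_+)$ approximating $\partial_Yg$ satisfy
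\[
c_-+t\vartheta_-c_+=-q\vartheta_-,\qquad (1-t\vartheta_-)c_+-(1-t\vartheta_+)c_-=q\vartheta_- .
\]
So $c_+=q\bar T$, and (b) follows.

\textit{Step 3: Closing the induction.} Take $t=1$ and $A_+=(1+s)D_+$. By \eqref{two},
\[
\Tr S_K\big(S_K+(1+s)I\big)^{-1}=mg_-f_+-\xi_{A\Pi_+}.
\]
The $j$th derivative of the left side is $(-1)^jj!\,M_j(S_K)$. By Steps 1 and 2, $(g_-f_+-1)/q\simeq0$, and all its derivatives are $\simeq$ constants. This proves (a) with $\bar M_0=m$.

It remains to identify $\bar M_1$. Let $c_\pm$ be the constants approximating $dg_\pm/ds$. The linearized equations give
\[
-\bar M_1=m(c_-+c_+)=v_-c_+=v_+(c_--1).
\]
Hence $1/\bar M_1=1/v_-+1/v_+-1/m=1/\bar v_K$.
\end{proof}

\subsection{The Variance}
From \eqref{heat},
\begin{equation}\label{var}
\frac d{dt}\Var L_t=2\E T+2m\E[\underline L_tu_-u_+].
\end{equation}
Proposition~\ref{second}(b) and \eqref{int} give $2\int_0^1\E T\,dt=V_K-V_{K-1}+O(v^{-2})$. Let $\Sigma$ be the supremum of $\Var L_t$ over all hops and all $t$. Then \eqref{u} and \eqref{var} give $\Sigma\le V+O(1+\sqrt\Sigma)$. Thus $\|\underline L_t\|_2\lesssim1+\sqrt V$.

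Put $\epsilon=(1+\sqrt V)/v$, and let $\zeta,\zeta'$ be any of the variables in Proposition~\ref{second}(c). We prove by induction on $K$ that
\begin{equation}\label{third}
\E[\zeta\zeta'\underline L_t]=O(\epsilon).
\end{equation}
Then the last term of \eqref{var} is $O(\epsilon/(qw))$, and \eqref{int} proves Theorem~\ref{th2}(a).

Each $\zeta'$ equals $\Tr Y\cQ$ plus a constant, for some $Y\in\cY$. Let $X$ be as in Proposition~\ref{second}(c), so that $W=XP\in\cY$. By \eqref{DL} and $\Tr Y\cQ=\partial_YL$,
\[
\cD_WL=t(\partial_{W\Pi_-}g_++\partial_{W\Pi_+}g_-),\qquad \cD_W\zeta'=\tfrac12\partial_Y(\cD_WL).
\]
The second identity holds because \eqref{DL} is a Hermitian form in $\Omega$. By Proposition~\ref{second}(b), both expressions are bounded constants up to $O_\prec(1/w)$. Since $|X(B-P)|\le\kappa\Theta/w$, Lemma~\ref{loop}(b) shows that the same holds for $\cD_{XB}L$ and $\cD_{XB}\zeta'$.

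Apply \eqref{stein} with $\Phi=\zeta'\underline L_t$ and with $\Phi=\mu\underline L_t$. We have $\E\underline L_t=0$, $|\E\zeta'|+|\E\mu|\lesssim1/v$ and $\cD_{XB}\mu=0$. Therefore
\[
\E[\xi_X\zeta'\underline L_t]=O(\epsilon),\qquad \E[\xi_X\mu\underline L_t]=O(\epsilon).
\]
By Proposition~\ref{second}(c), this reduces \eqref{third} to a bound on $\E[\mu^2\underline L_t]$. The conditional form of \eqref{heat} gives $\E[\underline L_t\mid S]=\underline C_{K-1}+O_\prec(1/v)$. So
\[
\E[\mu^2\underline L_t]=\E[\mu_{K-1}^2\underline C_{K-1}]+O(1/v).
\]
This is $O(\epsilon)$ by \eqref{third} for the previous hop, or because $\mu_0=0$ if $K=1$. \hfill$\square$

\subsection{Total Variation}
Part (b) is trivial for $v<v_*$. Otherwise, order the layers so that $v_K$ is the smallest, and let $\vartheta=\vartheta_-\vartheta_+$ for hop $K$. By \eqref{Vk}, the last increment of $V_k$ is the largest. Hence $\vartheta\le V\le-K\log(1-\vartheta)$, and so $\vartheta\gtrsim\min(1,V)$.

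Let $h$ be continuous with $|h|\le1$, and let $h_z$ be its convolution with $\cN(0,z)$. Then $|h_z'|\le z^{-1/2}$ and $|h_z''|\le z^{-1}$. Put $\delta=v^{-2}$, and for hop $k$ put $z=\delta+V-V_k+2\int_t^1\bar T\,dt'$. Equation \eqref{heat} gives
\begin{equation}\label{lind}
\E h_\delta(C-\bar C)-h_{\delta+V}(0)=\sum_{k=1}^K\int_0^1\E\big[h_z'(L_t)\,mu_-u_++h_z''(L_t)(T-\bar T)\big]dt .
\end{equation}
Both $mu_-u_+$ and $T-\bar T$ are $\prec1/(qw)$.

For $k<K$ we have $z\ge\vartheta$. For $k=K$, put $x=\tau m/(v_-+v_+)$. Then $z\ge\delta+\log(1+\vartheta x)$. By \eqref{int}, everything in \eqref{lind} contributes $O(1/(v\vartheta))$, except possibly the term with $h_z''$, $k=K$ and $x\le1/4$.

On that range, $t\ge1/2$ and $tq\bar T\gtrsim\vartheta$. Take $W=q\Pi_-$. By \eqref{DL} and \eqref{two},
\[
\cD_WL=tqT,\qquad \Tr W\mathcal E=-q\xi_{A\Pi_-}-tg_+\xi_{q\Pi_-}\prec1 .
\]
Apply \eqref{ibp} to $\Phi\,\phi(L)$:
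\[
tq\bar T\,\E[\Phi\phi'(L)]=\E\big[\phi(L)(\Phi\Tr W\mathcal E-\cD_W\Phi)\big]-t\,\E\big[q(T-\bar T)\Phi\phi'(L)\big].
\]
We use this with $\Phi=1$ and with $\Phi=q(T-\bar T)$. In the second case $\cD_W\Phi\prec1/w$, because $wqT$ is a word up to sign. We obtain
\begin{equation}\label{smooth}
|\E\phi'(L)|+v\,\big|\E[q(T-\bar T)\phi'(L)]\big|\lesssim\frac1\vartheta\Big(\|\phi\|_\infty+\frac{\|\phi'\|_\infty}v\Big).
\end{equation}
With $\phi=h_z'$, the remaining part of \eqref{lind} is at most a constant times
\[
\frac1{\vartheta v}\int_0^1\Big(\frac1{\sqrt{\vartheta x}}+\frac1{v(\delta+\vartheta x)}\Big)dx=\frac2{\vartheta^{3/2}v}+\frac{\log(1+\vartheta v^2)}{\vartheta^2v^2}\le\frac3{\vartheta^{3/2}v}.
\]

It remains to remove the smoothing. Use \eqref{smooth} at $t=1$ with $\phi(x)=\int_0^yh(x+y')\,dy'$. This gives $|\E h(L_1+y)-\E h(L_1)|\lesssim(|y|+1/v)/\vartheta$. Hence replacing $h_\delta$ by $h$ costs $O(1/(\vartheta v))$. Also $|h_{\delta+V}(0)-h_V(0)|\le\delta/\vartheta$. This proves (b). \hfill$\square$

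\subsection{Wasserstein Distance}
If $v\ge v_*$, use \eqref{lind} with a $1$-Lipschitz $h$ and $\delta=1$. Then $|h_z'|,|h_z''|\le1$, so $W_1(C,\cN(\bar C,V))\lesssim1$. For any channel with $m>1/2$, this applies to the channel $C^\natural$ of Section~\ref{small}. In the coupling \eqref{reg}, Theorem~\ref{th1} gives
\[
\E|C^\natural-C|\le\E(C^\natural+U-C)+\E U\lesssim1 .
\]
Since $|\bar C^\natural-\bar C|+|V^\natural-V^\sharp|\lesssim1$, part (c) follows. For $m\le1/2$, each of $\E C$, $|\bar C|$ and $V^\sharp$ is $O(1)$. \hfill$\square$

\section{Exactly Solvable Channels: Proof of Proposition~\ref{sharp}}\label{s7}
We return to the normalization of Section~\ref{s2}. Let $n_0=N$ and $n_k=n\ge N$ for $k\ge1$. Successive QR decompositions show that $\det HH^*$ is a product of $K$ independent copies of $\prod_{j=n-N+1}^n\chi_j$. Here the $\chi_j$ are independent Gamma$(j)$ variables.

(a) All $q_k$ have a common value $q_0$, and $\gamma=(1-q_0)/q_0^{K+1}$. Since $v=Nq_0(1-q_0)$, the estimate on $v$ follows. Moreover,
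\begin{align*}
\bar C&=N\log\gamma-KN+KNq_0-N\log(1-q_0),\\
\E C&\ge\E\log\det(\rho HH^*)\ge N\log\gamma-KN+K(1+\psi(1)).
\end{align*}
If $\gamma\ge(15N)^{K+1}$, then $Nq_0\le1/15$. The difference is then at least $0.42K-(K+2)/15\ge K/5$.

(b) As $\gamma\to\infty$, we have $q_0\to0$ and $q_k\to1/2$ for $k\ge1$. Also $\bar C-N\log\rho\to K\int_N^{2N}\log x\,dx$. So $C-\bar C$ converges, with all moments, to
\[
X=\log\det HH^*-K\int_N^{2N}\log x\,dx .
\]
The cumulants of $\log\chi_j$ are $\psi(j),\psi'(j),\dots$, and
\[
\psi(j)-\int_{j-1}^j\log x\,dx=\frac1{12j^2}+O(j^{-3}),\qquad \psi'(j)-\log\frac j{j-1}=-\frac1{6j^3}+O(j^{-4}).
\]
Summing over $N<j\le2N$ gives the mean and the variance.

Next, $\psi''(j)=-j^{-2}+O(j^{-3})$, and $|\psi'''(j+i\omega)|\le\psi'''(j)$ for real $\omega$. Hence
\[
\log\E e^{i\omega X}=-\frac{V\omega^2}2+\frac{iK}N\Big(\frac\omega{24}+\frac{\omega^3}{12}\Big)+O\Big(\frac{|\omega|+\omega^4}{N^2}\Big).
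\]
Average $\omega\,\mathrm{Im}\,\E e^{i\omega X}$ over $\omega\sim\cN(0,1)$. This gives $\E[Xe^{-X^2/2}]=c/N+o(1/N)$ with $c>0$. The function $xe^{-x^2/2}$ has bounded variation and has mean zero under $\cN(0,V)$. So the Kolmogorov distance is $\gtrsim1/N$. \hfill$\square$

\section{Conclusion}
For a product of correlated Rayleigh hops, the second smallest of the numbers $v_k$ controls the accuracy of the Gaussian approximation of the MI. The resulting bounds need no restriction on the dimensions, the correlation matrices or the SNR, and their powers of $v$ are optimal. The optimal dependence on $V$ and the extension to non-Gaussian hops remain open.

\appendices
\section{Proof of Lemma~\ref{count}}\label{appA}
\textit{Step 1: A coupling.} Let $1\le j\le n_*$. We claim that $H$ can be coupled with a matrix $H'$, whose law is that of $H$ weighted by $e_j(H^*H)$, so that $\rank(H'-H)\le K$.

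First let $G$ be a $j\times j$ Gaussian matrix and $x$ an independent extra column. Put $y=G^{-1}x$ and $G'=G(I+yy^*)^{1/2}$. Then $G'-G$ has rank one, the law of $G'$ is invariant under right unitary multiplication, and $G'G'^*=GG^*+xx^*$. Comparing Wishart densities shows that $G'$ has the law of $G$ weighted by $|\det G|^2$.

The weight $e_j(H^*H)$ is a sum of squared minors $|\det H_{\mathcal I\mathcal J}|^2$. By mixing, it suffices to prove the claim for one such weight, which we do by induction on $K$. Let $F$ consist of the rows $\mathcal I$ of $H_{K-1}$, and let $O$ be an orthonormal basis of the range of $F^*$. The weight is a constant times
\[
\det(FF^*)\,\big|\det(O^*G_K)_{\cdot\mathcal J}\big|^2 .
\]
The second factor has constant conditional mean given $H_{K-1}$. So, under the weighted law, $H_{K-1}$ is weighted by $\det(FF^*)$, which is a sum of squared minors. Given $H_{K-1}$, one $j\times j$ block of $G_K$ is weighted by its squared determinant. The induction hypothesis handles the first weight and the rank-one coupling handles the second. This proves the claim.

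By interlacing, $S'=H'^*H'$ satisfies $|m_{S'}(y)-m_S(y)|\le K$ for all $y$.

\textit{Step 2: Quantiles.} For an integer $\nu$, define $\rho_\nu(S)$ by $m_S(\rho_\nu)=\nu$. Set $\rho_\nu=0$ for $\nu\le0$ and $\rho_\nu=\infty$ for $\nu\ge n_*$. Darroch's theorem, stated in Section~\ref{small}, gives
\begin{equation}\label{dar}
\rho_{\nu-1}(S)\le e_{\nu-1}(S)/e_\nu(S)\le\rho_\nu(S).
\end{equation}
By the Cauchy--Binet formula, $\bar e_\nu:=\E e_\nu(S)=(\nu!\,m^{-\nu})^K\prod_ke_\nu(R_k)$. Applying \eqref{dar} to each $R_k$ gives
\[
\bar e_{\nu-1}/\bar e_\nu\le\bar\rho(\nu),\qquad \bar e_{\nu+1}/\bar e_\nu\le2^K/\bar\rho(\nu)\qquad(1\le\nu<n_*).
\]

Use Step 1 with $j=\nu+K+p$. By \eqref{dar},
\[
\rho_\nu(S)^p\le\rho_{\nu+K}(S')^p\le e_{\nu+K}(S')/e_j(S').
\]
The last ratio has mean $\bar e_{\nu+K}/\bar e_j\le\bar\rho(j)^p$. In the same way, $j=\nu-K-p$ gives $\rho_\nu(S)^{-p}\le e_{\nu-K}(S')/e_j(S')$. Thus, whenever the argument of $\bar\rho$ lies in $[1,n_*)$,
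\begin{equation}\label{quant}
\|\rho_\nu\|_p\le\bar\rho(\nu+K+p),\qquad \|1/\rho_\nu\|_p\le2^K/\bar\rho(\nu-K-p).
\end{equation}

\textit{Step 3: Conclusion.} By \eqref{drho}, $(\log\bar\rho)'$ lies between $\max_k1/v_k(x)$ and $\sum_k1/v_k(x)$. Recall that $|v_k'(x)|\le1$ and $\bar v\le v_k\le\min(m,\rank R_k-m)$. Together with \eqref{Vk}, this gives
\[
|\log\bar\rho(x)|\le K+1\ \ \text{for }|x-m|\le\frac{\bar v}2,\qquad |\log\bar\rho(x)|\ge\log\Big(1+\frac{|x-m|}{(K+1)\bar v}\Big)\ \ \text{for all }x .
\]
For (a), take $\Lambda=\max(2,\rho_{\nu_+},1/\rho_{\nu_-})$, where $\nu_+=\lfloor m+\bar v/4\rfloor-K-p$ and $\nu_-=\lceil m-\bar v/4\rceil+K+p$. Then \eqref{quant} bounds $\|\Lambda\|_p$.

For (b), let $h$ exceed a large constant times $1+\bar v$. Apply Markov's inequality to \eqref{quant} with exponent $\lfloor h/4\rfloor$, taking $\nu=\lfloor m+h\rfloor$ and $\nu=\lceil m-h\rceil$. Each of the events $\{m_S(2)\ge m+h\}$ and $\{m_S(1)\le m-h\}$ then has probability at most $2^{-\lfloor h/4\rfloor}$. Integrating these tails proves (b). \hfill$\square$

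\section{Proof of Lemma~\ref{tilt}}\label{appB}
Write $D=\diag(d_1,\dots,d_n)$ in increasing order, and let $\tilde D=\diag(0,D)$. Let $\tilde Z$ be Gaussian with one more row than $Z$, and put $\tilde Q^{-1}=\tilde D+\tau I+\tilde ZA'^{-1}\tilde Z^*$. Weight the product of the law of $\tilde Z$ and Lebesgue measure on $x\in\mathbb C^{n+1}$ by $\exp(-x^*\tilde Q^{-1}x)$, and normalize. Step 2 shows that the total mass is finite.

\textit{Step 1: Comparison.} Let $O=O(x)$ be an orthonormal basis of $x^\perp$ that makes $O^*\tilde DO$ diagonal and increasing. Cauchy interlacing gives $O^*\tilde DO\preceq D$. Given $x$, the weight depends on $\tilde Z$ only through $x^*\tilde Z$. So $O^*\tilde Z$ has the original law of $Z$. With $Z=O^*\tilde Z$,
\[
Q\preceq(O^*\tilde Q^{-1}O)^{-1}\preceq O^*\tilde QO .
\]
Given $\tilde Z$, we have $x\sim\mathcal{CN}(0,\tilde Q)$. Hence, with $r=|x|^2$,
\[
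\E(\Tr Q)^k\le\E r^k,\qquad k!\,\E\|Q\|^k\le\E r^k .
\]

\textit{Step 2: The law of $r$.} Integrating out $\tilde Z$ shows that $r$ has density proportional to
\[
\pi(r)=F(r)\,e^{-\tau r}\det(I+srA'^{-1})^{-1}.
\]
Here $F$ is the distribution function of $\sum_{i=1}^nz_i$, where the $z_i$ are independent exponential variables of rates $d_i$. The function $F$ is log-concave.

Put $y=F'(r)/F(r)$. Condition on $\sum_{i\ge1}z_i\le r$, and set $z_0=r-\sum_{i\ge1}z_i$ and $d_0=0$. By lack of memory and log-concavity, for $0\le i\le n$,
\[
\mathbb P(z_i>z)=e^{-d_iz}F(r-z)/F(r)\le e^{-(d_i+y)z}.
\]
Summing the means gives $r\le\sum_{i=0}^n(d_i+y)^{-1}$, that is, $ry\le1+m_{D^{-1}}(y)$.

For $r>r_0$, the first hypothesis now forces $y\le y_0$. The second hypothesis then gives
\[
r\pi'(r)/\pi(r)=ry-\tau r-m_{A'^{-1}}(sr)\le-\lambda .
\]
So, conditionally on $r>r_0$, the variable $r$ is stochastically dominated by the density proportional to $r^{-\lambda}$ on $(r_0,\infty)$. Thus $\E r^k\le r_0^k(\lambda-1)/(\lambda-1-k)\le2r_0^k$. \hfill$\square$

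\section{Proof of Lemma~\ref{apriori}}\label{appC}
Fix $p$, take $w$ large, and note that $m\ge w/3$. Write $m_\pm=m_{D_\pm^{-1}}$, and take $\Lambda$ from Lemma~\ref{count}(a) for $S$. The deterministic side satisfies $m_+(2)\ge m+v_+/2$ and $m_+(1/2)\le m-v_+/2$. Therefore
\begin{equation}\label{gap}
m_\pm(\Lambda)\ge m+v_\pm/4-b_p,\qquad m_\pm(1/\Lambda)\le m-v_\pm/4+b_p .
\end{equation}

\textit{Step 1: Deterministic equivalents.} By \eqref{gap}, $m/(2\Lambda)\le\Tr P_\pm\le2m\Lambda$. Comparing eigenvalue by eigenvalue gives
\[
\Lambda^{-2}\big(m_-(\Lambda)-m_-(1/\Lambda)\big)\le\Tr D_-P_-^2\le2\big(m_-(2)-m_-(1)\big).
\]
The upper bound and Lemma~\ref{count}(b) give $\Tr\Theta P^2\prec w$. The lower bound and $\Tr A_+P_+^2\ge\max(v_+,\tau m)$ give $\Tr AP^2\ge\Lambda^{-2}(w/2-2b_p)$.

\textit{Step 2: Diagonal blocks.} Let $Q'_\pm$ be obtained from $Q_\pm$ by adding $\eta I$ to $A_\mp$, with $0\le\eta\le q$, and deleting at most one coordinate on the side $\mp$. We claim that, conditionally on $S$,
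\begin{equation}\label{cond}
\|\Tr Q'_\pm\|_p\lesssim m\Lambda,\qquad \big\|\,\|Q'_\pm\|\,\big\|_p\lesssim\Lambda/q .
\end{equation}
For $t\le1/2$ this follows from $Q'_\pm\preceq2P_\pm$.

For $t>1/2$, apply Lemma~\ref{tilt} with $D=D_\pm$, $s=t/m$, $y_0=1/\Lambda$ and $r_0=128m\Lambda$. The matrix $A'$ is the modified $A_\mp$. The first hypothesis follows from \eqref{gap}. Since $\tau+\eta\le2q$ and $sr_0\ge64\Lambda\ge128$,
\[
m_{A'^{-1}}(sr_0)\ge(1-q/64)\,m_\mp(\Lambda)-1\ge m+v_\mp/4-b_p-w/32-1 .
\]
As $\tau r_0\ge\tau m$, the second hypothesis holds with $\lambda=w/8$. Taking $k=\lfloor(\lambda-1)/2\rfloor$ proves \eqref{cond}. In particular, $g_\pm\prec1$ and $\|Q_\pm\|\prec1/q$.

\textit{Step 3: Lower bounds.} Let $z_i$ be the $i$th row of $Z$. The Schur complement formula gives
\[
1/(Q_-)_{ii}=(A_-)_{ii}+z_iQ_+'z_i^*\le(1+z_iQ_+'z_i^*)/(P_-)_{ii},
\]
where $Q'_+$ omits row $i$ and is independent of $z_i$. By \eqref{cond}, $\|z_iQ_+'z_i^*\|_p\lesssim\Lambda$ given $S$. Jensen's inequality gives
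\[
\frac{\Tr P_-}{\Tr Q_-}\le\sum_i\frac{(P_-)_{ii}}{\Tr P_-}\,(1+z_iQ_+'z_i^*).
\]
Hence $1/g_-\prec1$. The bound on $1/g_+$ is symmetric.

\textit{Step 4: The full resolvent.} With $\eta=q$ and no deletion, the resolvent identity gives $Q_+'=Q_++q\,\Omega^*(I+qQ_-)^{-1}\Omega$. So $\Omega^*\Omega\preceq(\kappa/q)Q_+'$. Together with \eqref{cond}, this yields $\|\cQ\|\prec1/q$ and $\|\cQ\|_F^2\prec m/q$.

Finally, $\cQ^*A\cQ=\cQ A\cQ^*=\diag(Q_-,Q_+)$ and $\|A^{1/2}\cQ A^{1/2}\|\le1$. Since $\Theta\le A+qI$, the bounds \eqref{norms} follow. \hfill$\square$

\end{document}
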